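# PERMANENT HYSTERESIS OF A DRIVEN TWO-DIMENSIONAL ARRAY IN A PERIODIC POTENTIAL AT NONZERO TEMPERATURE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interacting particles driven over a periodic substrate show hysteresis between a locked and a running state at nonzero temperature, but simulations cannot distinguish this from long-lived metastability. We prove that the hysteresis can be permanent. For an open dense set of substrates there are a damping and a weak nearest-neighbor pair potential for which the infinite square array has both a locked and a running stationary state, on an interval of forces and at every sufficiently low temperature. The array is coupled to one heat bath and pushed by a uniform force. Its loop stays open however slowly the force is swept, and in an $L\times L$ array it lasts for a time exponential in $L$.

&nbsp;

A damped particle in a tilted periodic potential is the simplest model of sliding friction, of ionic conduction and of a Josephson junction [1]. With enough inertia there is a range of forces $F$ in which it can either rest or run. Thermal noise switches it between these two motions at a finite rate. Its mobility $B=\langle v\rangle/F$ is then a single-valued function of $F$, and the hysteresis loop closes when the sweep is slow enough.

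Braun, Dauxois, Paliy and Peyrard [2] found numerically that a two-dimensional array of interacting atoms keeps its loop at nonzero temperature. Later studies found hysteresis in commensurate chains [3], in anharmonic chains at any nonzero sweep rate [4], and in other two-dimensional models [5]. Related simulations attributed it to metastability [6]. This work is numerical or phenomenological and does not settle the limit of infinite time. There is reason for doubt: in an infinite system droplets of every size appear, and at an ordinary first-order transition large droplets of the favored phase grow.

Toom's cellular automaton [7] avoids this fate because it shrinks droplets of both phases. It is therefore bistable on an open set of parameters [8]. Its rule is nonreciprocal, since a site obeys its northern and eastern neighbors and ignores the other two. The closest realizations by physical forces that we know of use a time-periodic Hamiltonian [9,10] or two baths at different temperatures [10]. Neither resource is available to atoms that are simply pushed along a substrate.

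In this Letter we prove that a uniform dc force and a single bath suffice, with identical particles and pair forces that obey Newton's third law. To our knowledge this is the first proof of permanent locked–running hysteresis at nonzero temperature in a short-range model of Frenkel–Kontorova type. The substrate can be as close as we wish to any given one, such as the sinusoid or the substrate of Ref. [2]. The pair potential and the damping are chosen for the purpose.

The model has one coordinate $x_i$ at each site $i\in\mathbb Z^2$, with

$$
m\ddot x_i+m\eta\dot x_i+V'(x_i)=F(t)+\sum_{e=e_1,e_2}\big[W'(x_{i+e}-x_i)-W'(x_i-x_{i-e})\big]+h_i(t)+\xi_i(t).\tag{1}
$$

The potentials $V$ and $W$ are smooth with period $a$. The noise is Gaussian with $\langle\xi_i(t)\xi_j(t')\rangle=2m\eta T\delta_{ij}\delta(t-t')$. One may regard $x_i$ as the shift of a rigid row of atoms in channel $i$, which makes the interaction between adjacent channels periodic. We call it an atom. The term $h_i$ is an arbitrary small nonanticipating force, included to show robustness. The atoms start at rest, at arbitrary positions, at $t=0$. The forces are bounded, Lipschitz and of finite range, so the solution exists and is unique.

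**Theorem.** *Let $V_*$ be any smooth potential of period $a$, and let $m,\alpha>0$. There exist $V$ and $W$ with $\|V-V_*\|_{C^2}<\alpha$ and $\|W\|_{C^2}<\alpha$, a damping $\eta>0$, forces $0<F_0<F_1<\dots<F_5$, and constants $\kappa,v,c,C,T_0>0$ with the following property. For each $0<T<T_0$ there is a time $t_T$ such that, for every protocol $F(t)\in[F_0,F_5]$, all $|h_i|\le\kappa$, every site $i$, every $t_0\ge0$ and all $t_0+t_T\le t\le t'$:*

*(i) If $F\le F_1$ on $[t_0,t_0+t_T]$ and $F\le F_3$ afterwards, then*
$$\langle|x_i(t')-x_i(t)|\rangle\le C+e^{-c/T}(t'-t).$$

*(ii) If $F\ge F_4$ on $[t_0,t_0+t_T]$ and $F\ge F_2$ afterwards, then*
$$\langle x_i(t')-x_i(t)\rangle\ge v\,(t'-t)-C.$$

*On a periodic $L\times L$ array with $L\ge L_T$, the same bounds hold for $t'-t_0\le e^{c_TL}$, where $c_T>0$.*

In the infinite array, a slow cycle between $F_0$ and $F_5$ thus crosses $[F_2,F_3]$ locked on the way up and running on the way down, no matter how slow it is.

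**Corollary.** *For $h_i=0$, $0<T<T_0$ and constant $F\in[F_2,F_3]$, the infinite array has two translation-invariant stationary states, with $|B|\le e^{-c/T}/F$ and $B\ge v/F$. The substrates for which (i) and (ii) hold, with some choice of $\eta$, $W$ and the constants, form an open dense set in the $C^2$ topology.*

The proof first reduces each atom to a slow drift interrupted by quick flights. It then shows that neighboring atoms obey a Toom-type rule, and finally that thermal errors are too rare to defeat this rule. Throughout,

$$G=10^{14},\qquad d=100/G .$$

No constant is optimized, and $C$ denotes constants that do not depend on $T$.

We begin by giving the substrate a straight flank. Let $\chi$ be a smooth cutoff of small width around a maximum of $V_*'$. Since $V_*''$ vanishes at the maximum, $(1-\chi)V_*'+\chi\max V_*'$ tends to $V_*'$ in $C^1$ as the width shrinks. Subtract a small smooth function that vanishes on the plateau of $\chi$ and is positive elsewhere, and then subtract the mean. After a shift of origin, this gives a periodic $V_0$ that is $C^2$-close to $V_*$ and satisfies

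$$\Gamma(x):=F_r-V_0'(x)\ge0,\qquad F_r:=\max V_0'>0 .$$

The function $\Gamma$ vanishes exactly on the *flanks* $[0,\ell]+a\mathbb Z$, and $\ell<a/5$.

Take $m=1$ and consider a noiseless atom at the force $F_r$ that leaves the end of a flank with vanishing speed. Its kinetic energy obeys

$$dK/dx=\Gamma(x)-\eta\sqrt{2K_+},\qquad K(\ell)=0.\tag{2}$$

The right side is nonincreasing in $K$. Hence the difference between two solutions never grows, and $K$ depends continuously on $\eta$. On the next flank the atom coasts a distance $\rho=\sqrt{2K(a)}/\eta$. This tends to $\infty$ as $\eta\to0$ and to $0$ as $\eta\to\infty$, so we can fix $\eta$ with $\rho/\ell=3/(20G)$. We use units in which

$$m=\eta=1,\qquad \rho=30,\qquad \ell=200\,G .$$

Next choose smooth $a$-periodic functions $g$ and $\varphi$, with $-13\le g\le G$ and $|\varphi|\le10$, such that

$$
g=\begin{cases}-13&\text{on }[-1,24],\\ 3/2&\text{on }[25,35],\\ G&\text{on }[35+d,\ell+1],\end{cases}
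\qquad
\varphi=\begin{cases}0&\text{on }[-\ell-1,-37]\cup[-21,37],\\ -1&\text{on }[-36,-22],\\ 10&\text{on }[38,\ell+1].\end{cases}
$$

Both are monotone in the gaps between these intervals. Since $\ell+1<a/4$, we may also require $\varphi(-a/2-r)=-\varphi(r)$, so that $\varphi$ has mean zero. With $\bar g$ the mean of $g$ and $\varepsilon$ small, set

$$V'=V_0'-\varepsilon(g-\bar g),\qquad W'=\varepsilon\varphi,\qquad F=F_r+\varepsilon(\bar g+\lambda).$$

The potential $W$ is even about $-a/4$. The model is therefore equivalent to one with an even pair potential and with adjacent channels staggered by a quarter period.

The forces $F_0,\dots,F_5$ correspond to $\lambda=-49,\,-41,\,-\frac1{20},\,\frac1{20},\,41,\,49$, and we take $\kappa=\varepsilon/20$. With $\lambda_i=\lambda+h_i/\varepsilon$, Eq. (1) becomes

$$
\ddot x_i+\dot x_i=\Gamma(x_i)+\varepsilon f_i+\xi_i,\qquad
f_i=g(x_i)+\lambda_i+\sum_e\big[\varphi(x_{i+e}-x_i)-\varphi(x_i-x_{i-e})\big].\tag{3}
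$$

Here $|\lambda_i|\le50$ and $|f_i|\le M:=G+90$.

The design has a simple meaning. Each flank consists of a trap, a slow zone around the landing point $30$, and a long fast zone. A running atom jumps the trap by inertia. Call the atoms $i+e$ the *forward* neighbors of $i$, and the atoms $i-e$ its *backward* neighbors. Two trapped forward neighbors push an atom from the slow zone back into the trap. Two running forward neighbors pull it out of the trap. One neighbor can do neither. The reaction forces act on atoms that are firmly trapped or moving fast, and do no harm.

Let $Z_i$ solve $\dot Z_i=-Z_i+\xi_i$ with $Z_i(0)=0$, and put $q_i=\dot x_i-Z_i$. Then $\dot q_i=-q_i+\Gamma(x_i)+\varepsilon f_i$. At all times, therefore,

$$-\varepsilon M\le q_i\le\max\Gamma+\varepsilon M .$$

Given a small $\delta>0$, call an atom *slow* if $|q|\le\delta$ and its position is congruent modulo $a$ to some $X\in[-\delta,\ell+\delta]$. For an atom that is not slow, set $X=\ell$. The *slow time* is $s=\varepsilon t$.

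The first lemma is a form of the familiar reduction to an integrate-and-fire unit near a saddle-node loop [11].

**Lemma 1.** *For every small $\delta$ there are $\zeta\in(0,\delta]$ and $\varepsilon_0>0$ with the following property. If $\varepsilon<\varepsilon_0$ and $|Z_i|\le\zeta$ on an interval of slow time, then, apart from an initial piece of length $\delta$, the interval splits into creeps and flights. During a creep the atom is slow and stays on one flank. A creep can end only at $X\ge\ell$. A flight lasts at most $\delta$, has $X\ge29.5$ throughout, and ends on the next flank with $|X-30|\le\delta$.*

*Proof.* Take $\beta$ so small that $q_\beta:=\beta+\max_{[-\beta,\ell+\beta]}\Gamma\le\delta$, and let $\varepsilon M\le\zeta\le\beta$. While $x\in[-\beta,\ell+\beta]$, the inequality $|q|\le q_\beta$ is preserved.

On $[-\beta,-\beta/2]$ we have $\Gamma\ge c_\beta>0$. There the velocity, which is at least $-2\zeta$, becomes positive within a time $O(\zeta/c_\beta)$ and stays positive. For small $\zeta$ the atom cannot cross this interval backwards. An atom with $-\beta/2<x<\ell+\beta$ and $|q|<q_\beta$ therefore stays slow until it reaches $\ell+\beta$. This is a creep.

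Now consider the unperturbed motion, $\varepsilon=0$ and $Z=0$, started from $x=\ell+\beta$ with $0\le q\le q_\beta$. Its kinetic energy differs from the solution of (2) by at most $q_\beta^2/2+K(\ell+\beta)$, which tends to zero with $\beta$. For small $\beta$ it crosses $x=a$ with speed within $\delta/4$ of $30$. After that, $x+q$ is conserved and $q$ decays. By compactness, there is a fixed time at which all these solutions satisfy $|x-a-30|\le\delta/2$ and $q\le\beta/2$. Gronwall's inequality on this fixed time interval transfers the description to the perturbed motion when $\zeta$ and $\varepsilon$ are small. This is a flight, and it takes a slow time $O(\varepsilon)$.

For the initial piece, extend $K$ periodically, so that $K=0$ on $[30,\ell]$. For any unperturbed solution with $q\ge0$, the absolute difference between its kinetic energy and $K$ never grows. It drops by at least $(\ell-30)^2/2$ at each crossing of $[30,\ell]$. The solution thus crosses finitely many flanks and converges to rest on one of them. Compactness and Gronwall's inequality give a bounded time within which every perturbed solution enters a creep. ∎

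Fix such a $\delta\le d/200$, and let $b_i(s)=\int_0^{s/\varepsilon}\xi_i\,dt$. This is a Brownian motion of variance $2\theta s$, where $\theta=T/\varepsilon$. From now on, durations are in slow time, measured from $\varepsilon t_0$, and $1/\varepsilon$ is an integer.

Call an atom *quiet* on a unit interval if there $|Z_i|\le\zeta$ and $b_i$ oscillates by at most $1/200$. Since $f_i\le1.1G$, the flights of a quiet atom are at least $180$ apart.

Define the *drift* $\tilde f_i$ by replacing every $x$ by $X$ in $f_i$. For a creeping atom it differs from $f_i$ only during the flights of a neighbor, and by at most $20$ for each such neighbor. Suppose that the atom and its neighbors are quiet. Integrating (3) over a part of a creep of duration $\Delta s$ gives

$$
\Delta X_i=\int\tilde f_i\,ds+\Delta b_i+P+R,\qquad |R|\le4\delta+80\delta\Big(1+\frac{\Delta s}{180}\Big)\le\frac d2(1+\Delta s).\tag{4}
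$$

The term $P=\int\Gamma\,dt$ is nonnegative, and it vanishes while $X_i\in[0,\ell]$. Moreover $|\Delta b_i+R|\le0.011(1+\Delta s)$. In a zone where the drift is at least $0.4$, the atom therefore advances by at least $0.38\Delta s-0.02$. The same holds downwards inside $[0,\ell]$.

The following bounds on the drift of a creeping atom follow directly from the definitions.

* If $X\ge35+d$, the drift lies in $[0.9G,1.1G]$.
* If $X\le36$, a forward neighbor at $X'$ contributes between $-1$ and $10$. The contribution is nonnegative if $X'\ge28$, and equals $10$ if $X'\ge68$ and $X\le30$. It is nonpositive if $X'\le2$, and equals $-1$ if $X'\le2$ and $24\le X\le35$.
* If $X\le36$, a backward neighbor at $X''$ contributes between $0$ and $1$. For $24\le X\le36$ the contribution vanishes unless $X''\in[45,73]$.

A quiet atom spends a time at most $33/G$ in $[45,73]$ on each passage, and its passages are at least $180$ apart. For an atom in $[24,36]$, the integrated contribution of both backward neighbors is therefore at most $d(1+\Delta s)$. We call this contribution the *kicks*.

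We now treat the two branches together. In case (i) we have $\lambda_i\le0.1$, and we call an atom *good* if $X\le1$ and *nearly good* if $X\le2$. In case (ii) we have $\lambda_i\ge-0.1$, and we call it good if $X\ge29$ and nearly good if $X\ge28$.

Locking has one difficulty. Near $X=35$ there is a watershed between falling back and making another lap. By continuity, no deterministic deadline can be put on this decision [12]. The noise, however, can settle it at a much smaller cost than it needs to create an error.

Let $\psi(u)=100\min(u,d)$. At an integer time $j$, put $\omega=+1$ if $X_i(j)\ge35-10d$ and $\omega=-1$ otherwise. Call $[j,j+1]$ *lucky* for atom $i$ if

$$|b_i(j+u)-b_i(j)-\omega\psi(u)|\le d\qquad(0\le u\le1).$$

Set

$$\tau=\lceil e^{3000d/\theta}\rceil+400,\qquad n=200\tau,\qquad t_T=\tau/\varepsilon ,$$

and let *block* $k\ge1$ be the interval $[(k-1)\tau,k\tau]$. The pair $(i,k)$ is a *flaw* in either of two cases:

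* atom $i$ fails to be quiet on some unit interval of block $k$;
* none of the $\tau-400$ unit intervals that follow the first one in the block is lucky for it.

Finally, define three sets of sites,

$$A_1=\{i+je_2:0\le j\le n\},\qquad A_2=\{i+je_1:0\le j\le n\},\qquad A_3=(A_1+e_2)\cup(A_2+e_1).$$

**Lemma 2.** *Suppose that there is no flaw within distance $n+2$ of $i$ in block $k$, nor in block $k-1$ if $k\ge2$. Then atom $i$ is good at the end of block $k$ if $k=1$, or if all atoms of one of $A_1,A_2,A_3$ are good at the end of block $k-1$.*

*Proof.* Call an atom *supported* on $[s,s']$ if it is good at time $s$ and one of its forward neighbors is nearly good throughout.

In case (i), the drift of a supported atom on $[0,24]$ is at most $-13+10+2+0.1=-0.9$. In case (ii), its drift on $[28,35+d]$ is at least $1.5-1-0.1=0.4$, and its flights keep it above $29.5$. By (4), a supported atom stays within $0.02$ of the good region, and it is good at $s'$ if $s'\ge s+1$.

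Without support, the drift near either threshold has modulus at most $103$. In a time $1/200$ it moves the atom by less than $0.6$, errors included. So an atom supported up to $s'$ stays nearly good up to $s'+1/200$, and a good atom stays nearly good for a time $1/200$ in any case.

Suppose that all of $A_1$ is good at the start of the block. By induction down the column, atom $i+je_2$ stays nearly good for a time $(n-j+1)/200$. Atom $i$ is therefore supported throughout the block, and it ends good. The same argument applies to $A_2$. If all of $A_3$ is good, it shows that both forward neighbors of $i$ are supported throughout. We treat this situation in each case.

*Running, case (ii).* A supported atom reaches $X=69$ within a time $25$ of landing. It then stays above $68$ until its next flight, which comes after a time between $180$ and $224$. Each forward neighbor is thus below $68$ for at most $25+\Delta s/8$ of any time $\Delta s$. As long as $X_i<29$, Eq. (4) gives

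$$\Delta X_i\ge\Big(-13.1+20\cdot\tfrac78-0.02\Big)\Delta s-501 .$$

Hence atom $i$ becomes good within a time $130$, and it is supported from then on.

*Locking, case (i).* Both forward neighbors have $X'\le2$. The drift on $[0,35]$ is then at most $1.5-2+0.1=-0.4$, apart from the kicks. Noise, remainder and kicks together amount to less than $0.02(1+\Delta s)$.

If $X_i\le34.9$ at some time, the atom never exceeds $35$, is good within a time $100$, and remains good. If $X_i\ge35.1$, or if the atom is in flight, it lands at $30\pm\delta$ within a time $225$, and the previous sentence applies.

It remains to consider $X_i(j)\in[34.9,35.1]$ at the start of a lucky interval. If $\omega=-1$, Eq. (4) gives

$$X_i(j+u)\le35-10d-0.4u+4d ,$$

unless the atom has already fallen below $34.9$. In both cases it is below $34.9$ by time $j+1$.

If $\omega=+1$, we use that the drift above $25$ is at least $-51$. This gives

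$$X_i(j+d)\ge35-10d+49d-2d=35+37d .$$

In the rest of the interval, noise and remainder remove at most $3d$. The atom stays in the fast zone and is above $35.1$ at time $j+1$. For either sign of $\omega$, it is therefore good at the end of the block.

*The first block.* In case (i) we have $\lambda_i\le-40$. The drift on $[0,35]$ is then below $-0.4$ for any positions of the neighbors, and the locking argument applies. In case (ii) we have $\lambda_i\ge40$, and the drift is at least $25$ everywhere on the flank. The atom becomes good and stays so. ∎

We turn to the effect of temperature.

**Lemma 3.** *If $\varepsilon$ is fixed small enough and $\theta$ is small, any $\nu$ given pairs $(i,k)$ are all flaws with probability at most $p^\nu$, where $p=C\tau e^{-c_0/\theta}$ and $c_0=10^{-6}/3$.*

*Proof.* There are three kinds of flaw.

First, the oscillation of $b_i$ on a unit interval exceeds $1/200$ with probability at most $2e^{-10^{-6}/\theta}$. These events are independent for different sites and intervals.

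Second, since $\omega$ is determined by the past and Brownian motion is symmetric, the lucky events are independent and have a common probability $\pi$. The Cameron–Martin formula and Jensen's inequality give

$$\pi\ge \exp\Big(-\frac1{4\theta}\int_0^1\psi'^2\,du\Big)\,{\rm Prob}\Big(\sup_{[0,1]}|b|\le d\Big)\ge\tfrac12e^{-2500d/\theta}.$$

A block therefore lacks a lucky interval with probability at most $\exp(-\frac12e^{500d/\theta})\le e^{-1/\theta}$.

Third, we bound $Z_i$ on unit intervals of the original time $t$. Let

$$Y_l=(2T)^{-1/2}\sup_{l\le t\le l+1}\Big|\int_l^te^{t''-t}\xi_i(t'')\,dt''\Big| .$$

These variables are independent, and $\langle e^{2\gamma Y_l^2}\rangle\le C$ for an absolute constant $\gamma>0$. The maximum $M_j$ of $|Z_i|$ on $[j,j+1]$ is at most $e\sqrt{2T}\sum_{l\le j}e^{l-j}Y_l$. By the Cauchy–Schwarz inequality, every finite set $J$ of integers satisfies

$$\sum_{j\in J}M_j^2\le24T\sum_lc_lY_l^2,\qquad 0\le c_l\le2,\qquad \sum_lc_l\le2|J| .$$

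The inequalities of Jensen and Chebyshev then give

$${\rm Prob}(M_j>\zeta\text{ for all }j\in J)\le\big(Ce^{-\gamma\zeta^2/(24T)}\big)^{|J|}.$$

We fix $\varepsilon\le\gamma\zeta^2/24$, so that the bracket is at most $Ce^{-1/\theta}$. Different sites are independent.

Summing over the intervals in a block, each kind of flaw obeys a product bound with parameter $C\tau e^{-10^{-6}/\theta}$. Among $\nu$ flaws, at least $\nu/3$ are of one kind, and there are $3^\nu$ ways to assign the kinds. ∎

Call $(i,k)$ *bad* if atom $i$ is not good at the end of block $k$. Call it a *fault* if it is bad and the hypothesis on flaws in Lemma 2 fails. Every bad point with $k=1$ is a fault.

The next lemma is Toom's combinatorial argument, in the form due to Berman and Simon and to Gács [7,13]. We repeat it because $n$ diverges as $T\to0$, and we need constants that are polynomial in $n$. Lengths are measured in the $\ell^1$ norm.

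**Lemma 4.** *Every bad point belongs to a connected graph in $\mathbb Z^3$ that contains $\mu\ge1$ distinct faults and has total length at most $Cn^2\mu$.*

*Proof.* By Lemma 2, a bad point $z=(i,k)$ that is not a fault has bad *parents* $z^1,z^2,z^3$ at step $k-1$, with sites in $A_1,A_2,A_3$ respectively. The linear forms

$$L_1=-i_1-k/3,\qquad L_2=-i_2-k/3,\qquad L_3=i_1+i_2+2k/3$$

add up to zero and satisfy $L_j(z^j)\ge L_j(z)+1/3$.

Consider only the given point and its ancestors. Two points of one step belong to the same *cluster* if they are joined by parent–child links that use no later step. A fault is a cluster by itself. A *fork* is a pair of parents of one point.

We mark a cluster or a fork by choosing three *poles* $z_1,z_2,z_3$ in it, not necessarily distinct. Its *span* is $\sum_jL_j(z_j)$. A single point has span $0$, and a fork has span at most $2n+2$.

Starting from the given point, we refine each marked cluster that is not a fault. First link each pole $z_j$ to its parent $w_j=(z_j)^j$. The clusters of the previous step that contain parents of points of our cluster are connected through forks. Choose a minimal tree of such clusters and forks that joins $w_1,w_2,w_3$. In each member of the tree, take as $j$-th pole the point through which one leaves it on the way to $w_j$. In the cluster that contains $w_j$, take $w_j$ itself.

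Suppose that a fork meets a cluster at a point $z$. For each $j$, the way to $w_j$ passes through this junction from exactly one of the two. The junction thus contributes $\sum_jL_j(z)=0$ to the total span. The new spans therefore add up to $\sum_jL_j(w_j)$, which exceeds the old span by at least $1$. By minimality, every junction is a pole of its cluster, so later refinements keep the graph connected.

Distinct clusters of one step have disjoint ancestors, so the process ends with $\mu$ distinct faults. Each refinement raises the number of clusters by the number of new forks, so there are $\mu-1$ forks. The number of refinements is at most the final total span, hence at most $(2n+2)(\mu-1)$. Each refinement adds three links, and each link or fork has length at most $2n+2$. ∎

*Proof of the theorem.* Every fault lies within distance $Cn$ of a flaw, and one flaw serves at most $Cn^2$ faults. A bad point is therefore connected to $\nu\ge\mu/(Cn^2)$ distinct flaws. Walking around the graph visits them along a path of length at most $\Lambda\nu$, where $\Lambda=Cn^4$. The number of sequences of $\nu$ points that can be visited in this way from a given point is at most

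$$e^\nu\Big(\sum_{z\in\mathbb Z^3}e^{-|z|/\Lambda}\Big)^\nu\le(C\Lambda^3)^\nu .$$

Since $\tau^{15}\le Ce^{45000d/\theta}$ and $45000d<c_0/4$, Lemma 3 gives for small $\theta$

$$
{\rm Prob}\big((i,k)\text{ is bad}\big)\le\sum_{\nu\ge1}(Cn^{12}p)^\nu\le C\tau^{13}e^{-c_0/\theta},\tag{5}
$$

uniformly in $i$ and $k$. Now take a union bound over the column $A_1$ and over nearby flaws. In any given block after the first, atom $i$ is quiet and supported throughout, except with probability at most $e^{-c_0/(2\theta)}$.

Divide $[t,t']$ into windows of slow length $750$ and one shorter remainder. Each piece meets at most two blocks. Since $q_i$ is bounded and $\langle Z_i^2\rangle\le T$, the mean square displacement in each piece is at most $C$.

In case (i), a supported atom stays on one flank, so $\lfloor x_i/a+1/2\rfloor$ does not change. By the Cauchy–Schwarz inequality, the mean absolute change of this integer in a piece is at most $Ce^{-c_0/(4\theta)}$. Summing over the pieces proves (i).

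In case (ii), a supported atom starts a flight at least once in every time $250$, so it advances by at least $a$ in a window. For small $\theta$ its mean advance per window is at least $a/2$. This proves (ii) with $v=\varepsilon a/1500$.

For the $L\times L$ array, extend the solution periodically to $\mathbb Z^2$. If $\Lambda\nu<L$, the flaws on the path are distinct on the torus, and the estimate (5) applies. Otherwise, cut the path into at most $3\Lambda\nu/L$ arcs of length at most $L/2$. One of these arcs carries $\lceil L/(3\Lambda)\rceil$ flaws, which are distinct on the torus. Up to block $k$, the same counting bounds the probability of such an arc by

$$L^2k\,(C\Lambda^3p)^{L/(3\Lambda)}\le L^2k\,e^{-L/(3\Lambda)} .$$

For $k\le e^{L/(6\Lambda)}$ and $L$ large, this is smaller than the bound in (5). ∎

*Proof of the corollary.* Start from $x_i=0$ for all $i$. Prepare the array as in (i) or (ii), and then hold $F$ constant. With positions taken modulo $a$, the time averages of the law are tight, because the velocities have bounded second moments. The dynamics is Feller in the product topology, so every limit point is stationary and translation invariant. Its mean velocity obeys the corresponding bound of the theorem.

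Density is part of the theorem. Openness holds because a change of $V'$ by less than $\kappa/2$ can be absorbed into $h_i$. ∎

In conclusion, the finite-temperature hysteresis of a driven array can be a true coexistence of stationary states. Mechanical forces and a dc drive are enough to make droplets of each phase shrink inside the other, and the effect survives small changes of both potentials, weak disorder and weak coupling to other layers. The loop obtained here is narrow, its running mobility is far below the free value $1/(m\eta)$, and $T_0$ is very small. The theorem does not decide whether the loop is permanent for the exponential repulsion and the parameters of Ref. [2], for an exactly sinusoidal substrate, or in one dimension.

&nbsp;

[1] H. Risken, *The Fokker–Planck Equation* (Springer, Berlin, 1984).

[2] O. M. Braun, T. Dauxois, M. V. Paliy and M. Peyrard, Phys. Rev. Lett. **78**, 1295 (1997); cond-mat/9701134.

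[3] O. M. Braun, A. R. Bishop and J. Röder, Phys. Rev. Lett. **79**, 3692 (1997).

[4] O. M. Braun, B. Hu, A. Filippov and A. Zeltser, Phys. Rev. E **58**, 1311 (1998).

[5] O. M. Braun, M. V. Paliy, J. Röder and A. R. Bishop, Phys. Rev. E **63**, 036129 (2001).

[6] E. Granato, M. R. Baldan and S. C. Ying, cond-mat/9510058.

[7] A. L. Toom, in *Multicomponent Random Systems*, edited by R. L. Dobrushin and Ya. G. Sinai (Dekker, New York, 1980), p. 549. For continuous time see L. Gray, in *Perplexing Problems in Probability* (Birkhäuser, Boston, 1999).

[8] C. H. Bennett and G. Grinstein, Phys. Rev. Lett. **55**, 657 (1985).

[9] F. Machado, Q. Zhuang, N. Y. Yao and M. P. Zaletel, Phys. Rev. Lett. **131**, 180402 (2023); arXiv:2110.00585.

[10] C. Stahl, E. Lake and V. Khemani, arXiv:2607.01231.

[11] S. Schecter, SIAM J. Math. Anal. **18**, 1142 (1987); E. M. Izhikevich, *Dynamical Systems in Neuroscience* (MIT Press, Cambridge, 2007).

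[12] L. Lamport, Found. Phys. **42**, 1056 (2012).

[13] P. Berman and J. Simon, in *Proceedings of the 20th ACM Symposium on Theory of Computing* (1988), p. 66; P. Gács, arXiv:2105.05968.
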